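# Two-Sided Hydrodynamic Bounds on the Moments of Inertia of Molecules in Liquid ⁴He without Adiabatic Following

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact variational formula for the increase $\Delta I$ in the moment of inertia of a linear molecule in a Bose liquid. The molecule rotates quantum mechanically, and the liquid is not assumed to follow it. For one-body flow the formula becomes the superfluid hydrodynamic equation with one added recoil term. Its solution bounds $\Delta I$ from below for any interactions, any number of atoms and any bare moment $I_{\rm m}$. For condensed and for harmonic ground states, the same equation bounds $\Delta I$ from above once $I_{\rm m}$ is replaced by $I_{\rm m}+I_{\rm h}$, where $I_{\rm h}$ is the adiabatic hydrodynamic moment. This bracket holds at every $J$ and any anisotropy, and it closes for both heavy and weakly anisotropic rotors. For a general liquid we extend the upper bound by means of three correlation constants.

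---

Molecules captured by ⁴He nanodroplets give rotationally resolved spectra, which are fitted by raising the gas-phase moment of inertia $I_{\rm m}$ to $I_{\rm m}+\Delta I$ [1]. The ratio $\Delta I/I_{\rm m}$ is about 0.2 for HCN and close to 2 for OCS. A single theory for this whole range would help in assigning spectra. If it came with error bounds, it would also show how much of $\Delta I$ is really due to irrotational flow.

Heavy rotors have been described by a local two-fluid model [2] and by the hydrodynamic model of Callegari *et al.* [3]. In the latter, the molecule turns classically and the solvation density follows it adiabatically. The kinetic energy of the irrotational flow then defines a moment $I_{\rm h}$. This agrees with experiment for OCS and similar molecules, but is too large by a factor of 2 for HCN and 5 for HCCH. Simulations [4] and isotopic substitution [5] trace the failure to adiabatic following. The hydrodynamic equation also results from optimizing a one-body phase [6], as in the bounds of Leggett and Saslow [7], but the rotor is still classical there. In a model of two coupled quantum rings, Lehmann found numerically that $I_{\rm h}$ exceeds $\Delta I$ [8].

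Light rotors have needed different methods. Zillich and Whaley [9] derived correlated basis function equations and solved them in a "uniform limit" suited to weak anisotropy. Angulon theory has separate weak- and strong-coupling formulas, each with a fitted parameter [10]. Quantum Monte Carlo treats one cluster at a time [11]. We know of no result that encloses $\Delta I$ from both sides for a quantum rotor, at arbitrary anisotropy and number of atoms. Here we obtain one. A modified hydrodynamic equation defines a function $I_{\rm q}(I)$ of the rotor's moment $I$, and the static added moment obeys

$$
I_{\rm q}(I_{\rm m})\;\le\;\Delta I\;\le\;I_{\rm q}(I_{\rm m}+I_{\rm h})\;\le\;I_{\rm h}. \tag{1}
$$

The first inequality holds in every Bose liquid. The second is proved for two classes of ground states, and is then extended, with correction terms, to the general case.

We first express the exact $\Delta I$ as a maximum over many-body velocity potentials. One-body potentials give the lower bound. We then estimate what all other potentials can add.

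Let $\mathbf n$ be the molecular axis and $X=(\mathbf r_1,\dots,\mathbf r_N)$ the positions of the atoms, of mass $m$. With the molecular center held fixed, as in Ref. [3],

$$
H=-\frac{\hbar^2}{2I_{\rm m}}\nabla_n^2-\frac{\hbar^2}{2m}\nabla_X^2+V(\mathbf n,X), \tag{2}
$$

where $\nabla_n$ is the gradient on the unit sphere at fixed $X$. The potential is Bose symmetric and invariant under simultaneous rotations and reflections. We assume an isolated, nodeless ground state $\Psi$ and set its energy to zero. For real $F$, integration by parts gives

$$
\langle F\Psi|H|F\Psi\rangle=\frac{\hbar^2}{2}\left\langle\frac{|\nabla_nF|^2}{I_{\rm m}}+\frac{|\nabla_XF|^2}{m}\right\rangle , \tag{3}
$$

where $\langle\cdot\rangle$ is the average with weight $\Psi^2$. As usual, smooth bounded $F$ are taken to be dense for this form. We write $\|F\|^2=\langle|F|^2\rangle$.

The axis is uniformly distributed, and $P=4\pi\Psi^2$ is the distribution of the helium at given $\mathbf n$. An overbar denotes the average over $P$, and $\delta F=F-\overline F$. With $\boldsymbol\sigma=\nabla_n\ln P$, we have $\overline{\boldsymbol\sigma}=0$ and

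$$
\nabla_n\overline F=\overline{\nabla_nF}+\overline{F\boldsymbol\sigma}. \tag{4}
$$

Fix a real spherical harmonic $Y(\mathbf n)$ of degree $J\ge1$, with $\langle Y^2\rangle=1$, and put $\lambda=J(J+1)$. The rotational spectrum $\mu_J$ is defined by

$$
G_J(E)=\langle Y\Psi|(H-E)^{-1}|Y\Psi\rangle=\int\frac{d\mu_J(E')}{E'-E}. \tag{5}
$$

For $J=1$, $\mu_J$ gives the dipole line strengths and $G_J(0)$ the quadratic Stark shift. Trial functions will have the angular momentum and parity of $Y$, and $E_J$ denotes the lowest energy of that symmetry. The field $\mathbf u=\nabla_nY/\sqrt\lambda$, for which $\|\mathbf u\|=1$, takes the place of the classical velocity $d\mathbf n/dt$.

For a many-body potential $\Phi(\mathbf n,X)$ we define

$$
\begin{gathered}
t_E(\Phi)=\frac1m\overline{|\nabla_X\Phi|^2}-\frac{2E}{\hbar^2}\overline{(\delta\Phi)^2},\qquad T(\Phi)=\langle t_E(\Phi)\rangle,\\
\ell(\Phi)=\langle\Phi\,\mathbf u\cdot\boldsymbol\sigma\rangle,\qquad R(\Phi)=\|\delta\nabla_n\Phi\|^2 .
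\end{gathered} \tag{6}
$$

None of these changes when a function of $\mathbf n$ is added to $\Phi$. The term $R$ describes the recoil of the molecule against fluctuations of the liquid. Let $\epsilon\ge0$ be the largest energy for which $t_\epsilon\ge0$ on all Bose-symmetric functions. It is the excitation gap of a liquid with ground state $\sqrt P$. We always take $E\le0$ or $E<\epsilon$, so that $t_E\ge0$. With $Q=T+R/I_{\rm m}$, set

$$
\Delta I(E)=\sup_\Phi\,[\,2\ell(\Phi)-Q(\Phi)\,]=\sup_\Phi\frac{\ell(\Phi)^2}{Q(\Phi)} , \tag{7}
$$

where the dependence on $J$ is implicit. We claim that for $E<E_J$, exactly,

$$
\frac1{G_J(E)}=\frac{\hbar^2J(J+1)}{2\,[I_{\rm m}+\Delta I(E)]}-E . \tag{8}
$$

By the Cauchy–Schwarz inequality, $1/G_J(E)$ is the infimum of $\langle F\Psi|H-E|F\Psi\rangle$ subject to $\langle YF\rangle=1$. Symmetry makes $\overline F$ proportional to $Y$, so $F=Y+\Phi$ with $\overline\Phi=0$. The only tangent fields with the angular momentum of $Y$ are $\mathbf u$ and $\mathbf n\times\mathbf u$, and the second has the wrong parity. Hence $\overline{\Phi\boldsymbol\sigma}=\ell(\Phi)\mathbf u$, and Eq. (4) gives $\overline{\nabla_nF}=(\sqrt\lambda-\ell)\mathbf u$. Separating $\nabla_nF$ into its mean and its fluctuation in Eq. (3), we get

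$$
\langle F\Psi|H-E|F\Psi\rangle=\frac{\hbar^2}{2}\left[\frac{(\sqrt\lambda-\ell(\Phi))^2}{I_{\rm m}}+Q(\Phi)\right]-E. \tag{9}
$$

Minimizing over the amplitude of $\Phi$ turns the square bracket into $\lambda/(I_{\rm m}+\ell^2/Q)$, which proves Eq. (8). The construction is the rotational analog of the irreducible memory function of Brownian particles [12].

The same calculation shows that functions with $\overline F=0$ have nonnegative $H-E$. Therefore $E\le E_J$ exactly when the right side of Eq. (8) is nonnegative. For $E<\epsilon$, $\Delta I(E)$ is nondecreasing, finite and convex, and hence continuous. A level below $\epsilon$ is thus the unique positive root of $E\,[I_{\rm m}+\Delta I(E)]=\hbar^2\lambda/2$. Its position measures $\Delta I(E_J)$, whereas the Stark effect measures the static moment $\Delta I(0)$.

We now restrict $\Phi$ to one-body functions $\sum_i\phi(\mathbf n,\mathbf r_i)$. Let $I_{\rm q}(I,E)$ be the resulting supremum in Eq. (7), with $R/I_{\rm m}$ replaced by $R/I$ and $P$ unchanged. It depends only on the density $\rho$ and the pair density $\rho_2$ at given $\mathbf n$. The latter enters through the integral operator $S$ with kernel $\rho(\mathbf r)\delta^3(\mathbf r-\mathbf r')+\rho_2(\mathbf r,\mathbf r')-\rho(\mathbf r)\rho(\mathbf r')$. The stationarity condition is

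$$
\frac1m\nabla\cdot(\rho\nabla\phi)+\frac1I\nabla_n\cdot(S\nabla_n\phi)+\frac{2E}{\hbar^2}S\phi=-\mathbf u\cdot\nabla_n\rho , \tag{10}
$$

and then $I_{\rm q}=\langle\int\phi\,\mathbf u\cdot\nabla_n\rho\,d^3r\rangle$. By symmetry, $\phi$ reduces to $J+1$ functions of two body-fixed coordinates. This Feynman-type trial function [13] is the one used by Zillich and Whaley, and Eq. (10) is in substance their equation of motion before the uniform limit is taken [9].

For $I=\infty$ and $E=0$, Eq. (10) is the continuity equation of Ref. [3], with velocity $\nabla\phi/m$. More generally, at $I=\infty$ the orientations decouple, and $I_{\rm q}(\infty,E)=I_{\rm h}(E)$ is the smallest constant such that

$$
|\overline{A\boldsymbol\sigma}|^2\le I_{\rm h}(E)\,t_E(A) \tag{11}
$$

for all one-body $A$ at fixed $\mathbf n$. We write $I_{\rm h}=I_{\rm h}(0)$. Clearly $I_{\rm q}(I,E)$ is nondecreasing in $I$.

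The adiabatic model thus makes two errors of opposite sign. Dropping $R$ raises the supremum, and restricting $\Phi$ lowers it. Equation (10) makes only the second, so for any liquid

$$
\Delta I(E)\ge I_{\rm q}(I_{\rm m},E),\qquad E_J\le\frac1{G_J(0)}\le\frac{\hbar^2J(J+1)}{2\,[I_{\rm m}+I_{\rm q}(I_{\rm m},0)]}. \tag{12}
$$

For $N=1$ the first relation is an equality. Note that $\rho$ is the density around the rotating molecule, which for a light rotor is less anisotropic than that around a static one [4].

To obtain an upper bound we must control the potentials that are not one-body. Let $\Pi$ be the orthogonal projector, at fixed $\mathbf n$ and with weight $P$, onto one-body functions (constants included). Write $\Phi=\Phi_1+\Phi'$ with $\Phi_1=\Pi\Phi$, and let $T(\cdot,\cdot)$ be the bilinear form of $T$. Suppose that, for some constant $I_{\rm d}$,

$$
T(\Phi_1,\Phi')=0,\qquad \ell(\Phi')=0,\qquad \|\Pi(\boldsymbol\sigma\Phi')\|^2\le I_{\rm d}\,T(\Phi'). \tag{13}
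$$

Apply Eq. (4) to $A\Phi'$, where $A$ is one-body and independent of $\mathbf n$. Since $\overline{A\Phi'}=0$ for all $\mathbf n$, this gives $\Pi\nabla_n\Phi'=-\Pi(\boldsymbol\sigma\Phi')$. The one-body part of $\delta\nabla_n\Phi$ is therefore $\mathbf a+\mathbf b$, where $\mathbf a=\delta\nabla_n\Phi_1$ and $\mathbf b=-\delta\Pi(\boldsymbol\sigma\Phi')$. It follows that

$$
T(\Phi')+\frac{R(\Phi)}{I_{\rm m}}\ge\frac{\|\mathbf b\|^2}{I_{\rm d}}+\frac{\|\mathbf a+\mathbf b\|^2}{I_{\rm m}}\ge\frac{\|\mathbf a\|^2}{I_{\rm m}+I_{\rm d}}=\frac{R(\Phi_1)}{I_{\rm m}+I_{\rm d}} . \tag{14}
$$

The second step uses $\|\mathbf a\|\le\|\mathbf b\|+\|\mathbf a+\mathbf b\|$ and Cauchy–Schwarz. Inserting Eqs. (13) and (14) in Eq. (7) yields

$$
\Delta I(E)\le I_{\rm q}(I_{\rm m}+I_{\rm d},E). \tag{15}
$$

All higher flows together can do no more than make the recoiling molecule heavier by $I_{\rm d}$. Bounding a resolvent from both sides by truncating in the number of excitations is an idea known from lattice gases [14]. What makes it effective here is that $I_{\rm d}$ can be taken to be the hydrodynamic moment itself, as we now show for two classes of ground states.

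The first class is the *condensate*, $P=\prod_ip(\mathbf n,\mathbf r_i)$, with any smooth positive $p=\rho/N$. We use Hoeffding's decomposition [15], and denote by $\overline F^{\,j}$ or $\overline F^{\,ij}$ the average over all atoms except those shown. Then $\Pi F=\overline F+\sum_j(\overline F^{\,j}-\overline F)$, and $\overline{\Phi'}^{\,j}=0$ for each $j$. The gradient $\nabla_j$ commutes with averaging over the other atoms, so $T(\Phi_1,\Phi')=0$. Since $\boldsymbol\sigma=\sum_i\nabla_n\ln p(\mathbf r_i)$ is one-body, $\ell(\Phi')=0$.

For the third property, put $\psi(\mathbf r_i,\mathbf r_j)=\overline{\Phi'}^{\,ij}$, which has zero mean in each argument, and $\Phi_2=\sum_{i<j}\psi(\mathbf r_i,\mathbf r_j)$. The argument just used shows that $\Phi'-\Phi_2$ is $t_E$-orthogonal to $\Phi_2$. Hence

$$
t_E(\Phi')\ge t_E(\Phi_2)=N(N-1)\,K,\qquad K=\iint p(\mathbf r)p(\mathbf r')\left[\frac{|\nabla_{\mathbf r}\psi|^2}{m}-\frac{E\psi^2}{\hbar^2}\right]d^3r\,d^3r' . \tag{16}
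$$

Also $\Pi(\boldsymbol\sigma\Phi')=(N-1)\sum_j\mathbf c(\mathbf r_j)$, where $\mathbf c(\mathbf r')=\int\psi(\mathbf r,\mathbf r')\nabla_np(\mathbf r)\,d^3r$ has zero mean. Apply Eq. (11) at energy $E/2$ to $A=\sum_i\psi(\mathbf r_i,\mathbf r')$, for which $\overline{A\boldsymbol\sigma}=N\mathbf c(\mathbf r')$. Averaging over $\mathbf r'$ gives $N\int p|\mathbf c|^2\le I_{\rm h}(E/2)K$. Thus

$$
\overline{|\Pi(\boldsymbol\sigma\Phi')|^2}=N(N-1)^2\!\int p\,|\mathbf c|^2\,d^3r\le\left(1-\frac1N\right)I_{\rm h}(E/2)\,t_E(\Phi'), \tag{17}
$$

and Eq. (13) holds with $I_{\rm d}=(1-1/N)I_{\rm h}(E/2)$.

The second class is the *harmonic liquid*, whose density fluctuates as a Gaussian about the solvation structure. Now $X$ stands for any finite set of normal-mode amplitudes $x_k$, scaled to mass $m$, and one-body means affine in the $x_k$. The mode energies $\epsilon_k>0$ are arbitrary, so they may follow the phonon–roton curve. The variables $\xi_k=x_k-\bar x_k(\mathbf n)$ are independent Gaussians of variance $s_k^2=\hbar^2/2m\epsilon_k$, and $\boldsymbol\sigma=\sum_k\xi_k\nabla_n\bar x_k/s_k^2$.

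The form $t_E$ is diagonal in products of Hermite polynomials, and $\boldsymbol\sigma$ is linear. This gives the first two properties in Eq. (13). Only the quadratic part of $\Phi'$, namely $\Phi_2=\frac12\sum_{kl}\psi_{kl}(\xi_k\xi_l-s_k^2\delta_{kl})$ with $\psi$ symmetric, contributes to the third. With $A_l=\sum_k\psi_{kl}\xi_k$, Wick's theorem gives $\Pi(\boldsymbol\sigma\Phi')=\sum_l\xi_l\,\overline{A_l\boldsymbol\sigma}$. Applying Eq. (11) to each $A_l$, we find

$$
\overline{|\Pi(\boldsymbol\sigma\Phi')|^2}\le I_{\rm h}(E/2)\sum_{kl}\psi_{kl}^2s_k^2s_l^2\,\frac{\epsilon_k+\epsilon_l-E}{\hbar^2}=I_{\rm h}(E/2)\,t_E(\Phi_2). \tag{18}
$$

Since $t_E(\Phi_2)\le t_E(\Phi')$, we may take $I_{\rm d}=I_{\rm h}(E/2)$.

In both classes, therefore,

$$
I_{\rm q}(I_{\rm m},E)\le\Delta I(E)\le I_{\rm q}\big(I_{\rm m}+I_{\rm h}(E/2),\,E\big). \tag{19}
$$

This is our main result, and Eq. (1) is the case $E=0$. It contains no small parameter and no constant that grows with $N$. Substituting its two sides for $\Delta I(E)$ in the level equation gives an upper and a lower bound on $E_J$, provided the two roots lie below $\epsilon$.

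The width of the bracket can be bounded without solving Eq. (10) a second time. Take $E=0$, and write $I_{\rm q}=I_{\rm q}(I_{\rm m},0)$ and $g=I_{\rm h}/I_{\rm m}$. Every one-body $\Phi$ with $\ell=1$ satisfies $T+R/I_{\rm m}\ge1/I_{\rm q}$ and $T\ge1/I_{\rm h}$. Adding these with weights $1/(1+g)$ and $g/(1+g)$ shows that $I_{\rm q}(I_{\rm m}+I_{\rm h},0)\le I_{\rm q}(I_{\rm m}+I_{\rm h})/(I_{\rm m}+I_{\rm q})$, where the right side is a product of $I_{\rm q}$ and a ratio. Consequently

$$
0\le\frac{\Delta I-I_{\rm q}}{I_{\rm q}}\le\frac{I_{\rm h}-I_{\rm q}}{I_{\rm q}}\cdot\frac{I_{\rm q}}{I_{\rm m}+I_{\rm q}},\qquad
\frac{\Delta I-I_{\rm q}}{I_{\rm m}+I_{\rm q}}\le\frac{g^2}{4(1+g)} . \tag{20}
$$

The last inequality follows by maximizing $I_{\rm q}(I_{\rm h}-I_{\rm q})/(I_{\rm m}+I_{\rm q})^2$ over $I_{\rm q}$.

The relative error of Eq. (10) is thus at most a product of two factors. One measures the failure of adiabatic following, and the other is the helium's share of the inertia. It is enough for either to be small. Moreover $\Delta I<I_{\rm h}$ whenever $I_{\rm q}<I_{\rm h}$, which proves for these liquids the sign seen numerically in Ref. [8]. As an indication of scale, the values of $g$ in Table I of Ref. [3] make the last bound 4% for HCN, 3% for DCN and 7% for HCCH.

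As an example we solve the harmonic case in closed form. Group the modes into multiplets $\nu$ of angular momentum $L_\nu$, whose displacements $\bar x_k$ are spherical harmonics of degree $L_\nu$. For $\Phi=\sum_k\phi_k(\mathbf n)x_k$, the stationarity condition is

$$
\left(\epsilon_k-E-\frac{\hbar^2}{2I}\nabla_n^2\right)\phi_k=m\epsilon_k\,\mathbf u\cdot\nabla_n\bar x_k .
$$

We use $2\nabla_nY\cdot\nabla_n\bar x_k=[\lambda+L(L+1)+\nabla_n^2](Y\bar x_k)$ and expand $Y\bar x_k$ in spherical harmonics. The result is

$$
\begin{gathered}
I_{\rm q}(I,E)=\sum_\nu I_\nu\sum_j\frac{w_j(L_\nu)\,\epsilon_\nu}{\epsilon_\nu+\hbar^2j(j+1)/2I-E},\\
w_j(L)=\frac{(2j+1)\,[\lambda+L(L+1)-j(j+1)]^2}{2\lambda L(L+1)}\begin{pmatrix}J&L&j\\0&0&0\end{pmatrix}^2 .
\end{gathered} \tag{21}
$$

Here $I_\nu=\frac m2L_\nu(L_\nu+1)\sum_{k\in\nu}\bar x_k^2$, so that $\sum_\nu I_\nu=I_{\rm h}$, and $\sum_jw_j=1$. Multiplets with $L_\nu=0$ do not contribute.

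Inserting $I_{\rm q}(I_{\rm m},E)$ in Eq. (8) and expanding to first order in $I_{\rm q}/I_{\rm m}$ gives a self-energy of the uniform-limit form [9]. Table I compares the bracket with this expansion and with the adiabatic model, for a single quadrupolar multiplet. In all three cases shown, both approximations fall outside the interval that contains the exact answer.

The coefficient of $I_{\rm h}$ in Eq. (1) cannot be reduced. Take two multiplets, and let $\epsilon_1\to\infty$ at fixed $I_1$. Let $\Phi^{(2)}$ be linear in the second multiplet, put $\mathbf y=\delta\nabla_n\Phi^{(2)}/(I_{\rm m}+I_1)$, and use

$$
\Phi=\Phi^{(2)}+m\sum_{k\in1}\xi_k\,(\mathbf u+\mathbf y)\cdot\nabla_n\bar x_k
$$

in Eq. (7). The variances $s_k^2$ of the first multiplet tend to zero, and $m\sum_{k\in1}\nabla_n\bar x_k\otimes\nabla_n\bar x_k$ is $I_1$ times the unit tangent tensor. Hence $\ell=I_1+\ell(\Phi^{(2)})$, $T\to I_1(1+\|\mathbf y\|^2)+T(\Phi^{(2)})$ and $R\to I_{\rm m}^2\|\mathbf y\|^2$. In the limit, then, $\Delta I\ge I_1+I_{\rm q}^{(2)}(I_{\rm m}+I_1)$, where $I_{\rm q}^{(2)}$ is the second multiplet's term in Eq. (21). That term increases strictly with $I$. For any $c<1$, the bound $\Delta I\le I_{\rm q}(I_{\rm m}+cI_{\rm h})$ therefore fails once $c(I_1+I_2)<I_1$.

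In a large droplet $\epsilon$ is very small, and the observed line need not be the lowest level of its symmetry. The bounds at $E\le0$ still locate the spectral weight. Let $I_+$ be any upper bound on $I_{\rm m}+\Delta I(0)$, and put $E_*=\hbar^2\lambda/2I_+$ and $I_-=I_{\rm m}+I_{\rm q}(I_{\rm m},-E_*)$. Equations (8) and (12) give $E_*G_J(0)\le1$ and $E_*G_J(-E_*)\ge I_-/(I_++I_-)$. By partial fractions,

$$
\int\frac{(E'-E_*)^2}{E'(E'+E_*)}\,d\mu_J(E')=1+E_*G_J(0)-4E_*G_J(-E_*)\le2\,\frac{I_+-I_-}{I_++I_-}. \tag{22}
$$

When the two bounds are close, the spectrum is concentrated at the rigid-rotor energy $E_*$. No gap is needed. By Eq. (21), this happens in a harmonic liquid whenever the modes carrying most of $I_{\rm h}$ lie far above the rotational energies, however soft the other modes are.

A natural objection is that real helium belongs to neither class. Each such $\Psi$ is the exact ground state of a Hamiltonian of the form (2), but of an idealized one. For the condensate, for instance, $V$ contains the pair term $(\hbar^2/4I_{\rm m})\sum_{i<j}\nabla_n\ln p(\mathbf r_i)\cdot\nabla_n\ln p(\mathbf r_j)$. Equations (8), (12) and (22) do not depend on this idealization, and the upper bound can be extended as follows.

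For any liquid in which $\Pi$ preserves finite kinetic energy, let $\gamma$, $I_{\rm c}$ and $I_{\rm d}$ be the smallest constants such that

$$
T(\Phi_1,\Phi')^2\le\gamma^2T(\Phi_1)T(\Phi'),\quad \ell(\Phi')^2\le I_{\rm c}T(\Phi'),\quad \|\Pi(\boldsymbol\sigma\Phi')\|^2\le I_{\rm d}T(\Phi'). \tag{23}
$$

These are response properties of the helium at fixed molecular orientation. For $\gamma^2<\theta<1$, the first inequality implies both

$$
T(\Phi)\ge\left(1-\frac{\gamma^2}{\theta}\right)T(\Phi_1)+(1-\theta)T(\Phi')\qquad\text{and}\qquad T(\Phi)\ge(1-\gamma^2)T(\Phi').
$$

The former, with Eq. (14) for $I_{\rm d}/(1-\theta)$ in place of $I_{\rm d}$, bounds $\ell(\Phi_1)^2/Q(\Phi)$. The latter bounds $\ell(\Phi')^2/Q(\Phi)$. Since $|\ell(\Phi)|\le|\ell(\Phi_1)|+|\ell(\Phi')|$,

$$
\sqrt{\Delta I(E)}\le\sqrt{\frac{I_{\rm q}\big(I_{\rm m}+I_{\rm d}/(1-\theta),E\big)}{1-\gamma^2/\theta}}+\sqrt{\frac{I_{\rm c}}{1-\gamma^2}} . \tag{24}
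$$

The constant $\gamma$ vanishes when Feynman's density waves [13] are exact excitations. The constant $I_{\rm c}$ vanishes whenever the molecule enters $\Psi$ only through molecule–atom pair factors, however strong the He–He correlations, because $\boldsymbol\sigma$ is then one-body. For such states, $\theta\to1$ gives $I_{\rm q}\le\Delta I\le I_{\rm h}/(1-\gamma^2)$ at $E=0$.

The error can also be bounded by a ground-state average. Let $\Phi_{\rm q}$ be the solution of Eq. (10) at $I=I_{\rm m}$, and put $\mathbf y=\delta\nabla_n\Phi_{\rm q}/I_{\rm m}$. Substituting $\Phi_{\rm q}+\Phi$ in Eq. (7) and integrating by parts gives $\Delta I-I_{\rm q}=\sup_\Phi[2\langle r\,\delta\Phi\rangle-Q(\Phi)]$, with

$$
r=(\mathbf u+\mathbf y)\cdot\boldsymbol\sigma+\nabla_n\cdot\mathbf y+\frac{\nabla_X\cdot(P\nabla_X\Phi_{\rm q})}{mP}+\frac{2E}{\hbar^2}\delta\Phi_{\rm q}.
$$

Because $Q\ge2(\epsilon-E)\|\delta\Phi\|^2/\hbar^2$, any liquid satisfies, for $E<\epsilon$,

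$$
0\le\Delta I(E)-I_{\rm q}(I_{\rm m},E)\le\frac{\hbar^2\langle r^2\rangle}{2(\epsilon-E)} . \tag{25}
$$

The molecular center need not be held fixed. If the molecule has mass $M$ and $X$ is measured from its center, $t_E$ gains the term $M^{-1}\overline{|\sum_i\nabla_i\Phi|^2}$. The derivations of Eqs. (8), (12), (22) and (24) are unchanged. The new term is positive, so at given $P$ it can only lower $\Delta I$, and the upper bound for the condensate remains valid with $I_{\rm q}$ computed without it.

To summarize, one recoil term frees the hydrodynamic model from both classical rotation and adiabatic following, and makes it a rigorous lower bound on $\Delta I$. For condensed and harmonic liquids, the same equation with a dressed moment gives the matching upper bound, from light to heavy rotors. We have not solved Eq. (10) for a specific molecule or evaluated $\gamma$, $I_{\rm c}$ and $I_{\rm d}$ for real helium, so no new comparison with experiment is claimed. The densities $\rho$ and $\rho_2$ that Eq. (10) requires are ground-state quantities, accessible to Monte Carlo methods without a sign problem.

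---

[1] M. Hartmann, R. E. Miller, J. P. Toennies, and A. F. Vilesov, Phys. Rev. Lett. **75**, 1566 (1995); S. Grebenev, J. P. Toennies, and A. F. Vilesov, Science **279**, 2083 (1998).

[2] Y. Kwon, P. Huang, M. V. Patel, D. Blume, and K. B. Whaley, J. Chem. Phys. **113**, 6469 (2000).

[3] C. Callegari, A. Conjusteau, I. Reinhard, K. K. Lehmann, G. Scoles, and F. Dalfovo, Phys. Rev. Lett. **83**, 5058 (1999); **84**, 1848(E) (2000). Numerical values are quoted from the preprint, cond-mat/9910329.

[4] E. Lee, D. Farrelly, and K. B. Whaley, Phys. Rev. Lett. **83**, 3812 (1999); M. V. Patel, A. Viel, F. Paesani, P. Huang, and K. B. Whaley, J. Chem. Phys. **118**, 5011 (2003).

[5] A. Conjusteau, C. Callegari, I. Reinhard, K. K. Lehmann, and G. Scoles, J. Chem. Phys. **113**, 4840 (2000).

[6] C. Callegari, K. K. Lehmann, R. Schmied, and G. Scoles, J. Chem. Phys. **115**, 10090 (2001); see also K. K. Lehmann and C. Callegari, *ibid.* **117**, 1595 (2002).

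[7] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); W. M. Saslow, *ibid.* **36**, 1151 (1976).

[8] K. K. Lehmann, J. Chem. Phys. **114**, 4643 (2001).

[9] R. E. Zillich and K. B. Whaley, Phys. Rev. B **69**, 104517 (2004), see Eqs. (2.15), (2.17) and (2.34) of cond-mat/0309264; R. E. Zillich, Y. Kwon, and K. B. Whaley, Phys. Rev. Lett. **93**, 250401 (2004).

[10] R. Schmidt and M. Lemeshko, Phys. Rev. Lett. **114**, 203001 (2015); M. Lemeshko, *ibid.* **118**, 095301 (2017).

[11] S. Moroni, A. Sarsa, S. Fantoni, K. E. Schmidt, and S. Baroni, Phys. Rev. Lett. **90**, 143401 (2003).

[12] B. Cichocki and W. Hess, Physica A **141**, 475 (1987); K. Kawasaki, *ibid.* **215**, 61 (1995).

[13] R. P. Feynman, Phys. Rev. **94**, 262 (1954); R. P. Feynman and M. Cohen, *ibid.* **102**, 1189 (1956).

[14] C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

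[15] W. Hoeffding, Ann. Math. Statist. **19**, 293 (1948).

---

| $B/\epsilon$ | $I_{\rm h}/I_{\rm m}$ | Exact value lies in | Adiabatic, $I_{\rm m}/(I_{\rm m}+I_{\rm h})$ | First order, $1-I_{\rm q}/I_{\rm m}$ |
|---|---|---|---|---|
| 1/4 | 1/2 | [0.774, 0.800] | 0.667 | 0.750 |
| 1/12 | 1 | [0.549, 0.584] | 0.500 | 0.286 |
| 1/40 | 2 | [0.343, 0.363] | 0.333 | −0.758 |

**TABLE I.** Static reduction of the rotational constant, $I_{\rm m}/[I_{\rm m}+\Delta I(0)]$, for $J=1$ in a harmonic liquid with one $L=2$ multiplet of energy $\epsilon$. Here $B=\hbar^2/2I_{\rm m}$. Equation (21) reduces to $I_{\rm q}(I,0)/I_{\rm h}=\frac35(1+2x)^{-1}+\frac25(1+12x)^{-1}$, with $x=\hbar^2/2I\epsilon$. The intervals follow from Eq. (1) and are rounded outward.
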